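\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SR}{SR}
\newcommand{\G}{\mathcal G}
\newcommand{\GO}{\mathcal G_{\mathcal O}}
\newcommand{\B}{\mathcal B}

\numberwithin{equation}{section}

\begin{document}

\title[The CAT(0) systolic inequality in genus two]{A short proof of the
optimal systolic inequality for CAT(0) metrics in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Katz and S.~Sabourau showed that CAT(0) metrics in genus two satisfy
$\sys^2\le\frac13(\sqrt2+1)\area$, with equality for a metric on the
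Bolza surface made of six flat regular octagons. We give a short,
self-contained proof of both assertions. The inequality is obtained by
cutting $48$ circular caps off six Euclidean disks. The systole of the
extremal metric is obtained from a single distance estimate, between
opposite edges of an octahedron.
\end{abstract}

\maketitle

\tableofcontents

\section{Systolic ratios in nonpositive curvature}
\label{s1}

Sharp systolic geometry begins with the inequalities of C.~Loewner for
the torus and of P.~Pu for the projective plane \cite{Pu}, to which
C.~Bavard \cite{Bav1} later added the Klein bottle.

In higher genus, sharp results have required a curvature hypothesis.
Among hyperbolic surfaces of genus two, the Bolza surface has the
largest systole \cite{Je, Bav2}. M.~Katz and S.~Sabourau \cite{KS06}
solved the genus two problem in nonpositive curvature. They went on to
treat Dyck's surface \cite{KS15}, the structure of extremal metrics
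\cite{KS21}, and bounds valid in every genus \cite{KS24, KS26}. The
purpose of this note is to simplify the proof of the main theorem
of~\cite{KS06}.

For a metric $\G$ on a closed surface, we write $\sys(\G)$ for the
length of a shortest noncontractible loop, and
\[
\SR(\G)=\frac{\sys(\G)^2}{\area(\G)}
\]
for the systolic ratio. As in \cite{KS06}, conical points are allowed.

\begin{definition}
\label{def}
A \emph{{\rm CAT(0)} metric} on a closed orientable surface is a metric
which is smooth and of curvature $K\le0$ outside a finite set, and which
near each point of that set has the form $e^{h(z)}|z|^{2\beta}|dz|^2$,
with $h$ continuous and $\beta\ge0$.
\end{definition}

The cone angle at such a point is $2\pi(1+\beta)$. The quotient
singularities of angle $2\pi q/p\ge 2\pi$ considered in \cite{KS06} are
of this form, with $1+\beta=q/p$.

\begin{theorem}[Katz--Sabourau]
\label{main}
If $\G$ is a {\rm CAT(0)} metric on a closed orientable surface $\Sigma$
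of genus two, then
\begin{equation}
\label{ineq}
\SR(\G)\le\tfrac13\cot\tfrac\pi8=\tfrac13\bigl(\sqrt2+1\bigr).
\end{equation}
Equality holds for a piecewise flat metric with $16$ conical points,
conformal to the Bolza surface.
\end{theorem}

We keep the outline of \cite{KS06}, which builds on Bavard's work
\cite{Bav2}: average by the hyperelliptic involution, note that the
Weierstrass points are far apart, compare with the tangent planes, and
count by Euler's formula. The extremal metric is also that of
\cite{CK, KS06}. Three things are done differently.

\begin{enumerate}
\item In \cite{KS06} the Voronoi cells are treated as curvilinear
polygons, cut into triangles, and estimated by Jensen's inequality; such
polygons reappear in \cite{KS15, KS26}. We need no description of the
Voronoi diagram. A maximal system of disjoint arcs takes its place, and
the area estimate becomes a subtraction: six disks minus $48$ caps make
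six octagons.
\item We smooth the metric at the outset, so that no tangent planes or
exponential maps for singular surfaces have to be constructed.
\item In \cite{KS06} the systole of the extremal metric is found by
pushing loops into a graph with control of their length, listing the
short circuits, and invoking the minimality of closed geodesics. We use
only that a short loop cannot meet two opposite edges of the octahedron.
\end{enumerate}

Some of the tools are classical. The use of the circumscribed disk comes
from circle packing in the plane, see \cite{FT} and the proof of Thue's
theorem in \cite{Ha}. Our count of arcs is the usual one for ideal
triangulations. The reduction to smooth metrics is also noted in
\cite[\S3]{KS21}. Since we argue by approximation, we do not classify
the cases of equality, which are discussed briefly in \cite[\S4]{KS06}
but are not part of the statement of the theorem.

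Section~\ref{s2} presents a model of the Bolza surface, and
Section~\ref{s3} bounds its systole. Inequality \eqref{ineq} is proved
in Section~\ref{s4}, independently of these two sections. Throughout, we
put $\tau=\tan\frac\pi8=\sqrt2-1$. A flat regular octagon of inradius
$1$ has area $8\tau$.

\begin{remark}
In a hyperelliptic conformal class of genus $g\ge2$, the argument of
Section~\ref{s4} applies with $2g+2$ disks of radius $1/\cos\varphi$ and
$24g$ caps, where $\varphi=\frac{\pi(g+1)}{12g}$. It gives
$\SR(\G)\le\frac{2}{3g}\cot\varphi$; compare the remark on genus five in
\cite[\S1]{KS06}.
\end{remark}

\section{The Bolza surface as a double cover of the cube}
\label{s2}

The Bolza surface is the compact Riemann surface of the curve
$y^2=x^5-x$. In other words, it is the double cover of the Riemann
sphere branched at $0,\infty,\pm1,\pm i$.

Let $S$ be the boundary of the cube $[-1,1]^3$. The diagonals of the
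faces cut $S$ into $24$ triangles. Identify each of them affinely with
the flat isosceles triangle of apex angle $\frac\pi4$ and height $1$,
placing the apex at the center of the face. All lengths in $S$ refer to
the resulting piecewise flat metric. The symmetries of the cube are
isometries of this metric.

Let $Q\colon\B\to S$ be the double cover branched at the centers of the
six faces, and let $\GO$ be the lifted metric on $\B$.

\begin{lemma}
\label{bolza}
The surface $(\B,\GO)$ is conformal to the Bolza surface.
\end{lemma}

\begin{proof}
A quarter turn of the cube is a conformal automorphism of $S$ of order
four, which fixes two branch points and permutes the other four
cyclically. Identify $S$ with the Riemann sphere so that the two fixed
points are $0$ and $\infty$, and a third branch point is $1$. The
quarter turn becomes $x\mapsto\pm ix$, so the branch points are
$0,\infty,\pm1,\pm i$.
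\end{proof}

Join the centers of any two adjacent faces by two straight segments
through the midpoint of their common edge. The twelve arcs so obtained
form the octahedron dual to the cube. We call them \emph{octahedral
edges}. The antipodal map groups them into six pairs of \emph{opposite}
edges.

\section{The systole of the octagonal metric}
\label{s3}

\begin{proposition}
\label{example}
The metric $\GO$ has the following properties:
\begin{enumerate}
\item it consists of six flat regular octagons of inradius $1$, so that
$\area(\GO)=48\tau$;
\item it has exactly $16$ conical points, each of angle $\frac{9\pi}4$,
and is therefore {\rm CAT(0)};
\item $\sys(\GO)\ge4$, so that $\SR(\GO)\ge\frac13\cot\frac\pi8$.
\end{enumerate}
\end{proposition}

\begin{proof}
The preimage of a face consists of eight triangles of apex angle
$\frac\pi4$ around a common apex, and these form a flat regular octagon.
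The eight vertices of the cube have $16$ preimages, at each of which
three octagons meet with angle $\frac{3\pi}4$. Item (3) is
Lemma~\ref{systole} below.
\end{proof}

\begin{lemma}
\label{opposite}
Opposite octahedral edges are at distance at least $2$ in $S$.
\end{lemma}

\begin{proof}
By symmetry we may take the edge $a$ from $(1,0,0)$ to $(0,1,0)$. The
plane $x_1+x_2=0$ meets $S$ in a curve $m=-m$ which separates $a$ from
$-a$. It is thus enough to show that a path from $a$ to $m$, lying in
the half $x_1+x_2\ge0$ of $S$, has length at least $1$.

The reflections in the planes $x_3=0$ and $x_1=x_2$ preserve both $a$
and $m$. Folding along them, we may assume that the path lies in
\[
D=S\cap\{x_3\ge0,\ x_1\ge|x_2|\}.
\]
This region is the upper half of the face $x_1=1$, together with one
triangle of the top face. It unfolds isometrically onto a plane hexagon,
namely a quarter of the octagon with one more triangle attached:
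\[
\begin{array}{lll}
(1,0,0)\mapsto(0,0), & (1,1,0)\mapsto(1,0), & (1,1,1)\mapsto(1,\tau),\\[3pt]
(0,0,1)\mapsto(\sqrt2,\sqrt2),\quad & (1,-1,1)\mapsto(\tau,1),\quad &
(1,-1,0)\mapsto(0,1).
\end{array}
\]
The arc $a\cap D$ joins the first two vertices, and the broken line
$m\cap D$ joins the last three. Hence the second coordinate in the plane
vanishes on $a\cap D$ and is at least $1$ on $m\cap D$.
\end{proof}

\begin{lemma}
\label{systole}
Every loop $c$ in $(\B,\GO)$ of length less than $4$ is contractible.
\end{lemma}

\begin{proof}
After a small perturbation, $Q(c)$ avoids the branch points. Its
diameter is less than $2$, so by Lemma~\ref{opposite} it misses one
octahedral edge from each opposite pair. Push $Q(c)$ radially away from
the centers of the faces, onto the edges of the cube. The new loop
misses the midpoints of the six dual edges. Hence it can be deformed
into the graph $H$ formed by the other six edges of the cube, no two of
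which are opposite.

A simple cycle in $H$ shares no edge with its antipodal image. Since the
vertices of the cube are trivalent, it shares no vertex with it either.
Thus it has at most four vertices, and bounds a face. Two faces together
have at least seven edges, so $H$ contains at most one simple cycle.

It follows that $Q(c)$ can be deformed, avoiding the branch points, into
the boundary of a single face. Lifting the deformation carries $c$ into
a single octagon, which is a disk.
\end{proof}

\section{Bridges and circular caps}
\label{s4}

We use two standard facts. First, a compact Riemann surface of genus two
carries a unique conformal metric $\G_0$ of curvature $-1$, and a
holomorphic involution $J$ with exactly six fixed points, the
Weierstrass points \cite{FK}. By uniqueness, $J$ preserves $\G_0$.

Second, let $X$ be the universal cover of a smooth closed surface with
$K\le0$. By the theorems of Cartan--Hadamard and Rauch, each map
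$\exp_p\colon T_pX\to X$ is a diffeomorphism which decreases neither
distances nor areas, and $\dist(p,\exp_pv)=|v|$. Moreover, the deck
group is torsion-free. See for instance \cite{dC}.

\begin{lemma}
\label{reduction}
It suffices to prove \eqref{ineq} for smooth $J$-invariant metrics with
$K\le0$.
\end{lemma}

\begin{proof}
Give $\Sigma$ the conformal structure of $\G$, and write $\G=e^u\G_0$.
In terms of the Laplacian $\Delta=\operatorname{div}\nabla$ of $\G_0$,
the condition $K\le0$ reads
\begin{equation}
\label{curv}
\Delta u\ge-2.
\end{equation}
This holds on all of $\Sigma$ in the sense of distributions. Indeed, at
a conical point the function $h+2\beta\log|z|$ is subharmonic on a
punctured disk and bounded above, so it extends subharmonically across
the puncture \cite[Theorem~3.6.1]{Ra}.

Put $u_t=e^{t\Delta}u+2t$ for $t>0$. The heat operator $e^{t\Delta}$ has
a smooth positive kernel, fixes constants, and commutes with $\Delta$.
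Hence $u_t$ is smooth, satisfies \eqref{curv}, and
$\partial_tu_t=\Delta u_t+2\ge0$. As $t\downarrow0$, it therefore
decreases to $u$ away from the conical points. So the smooth
nonpositively curved metrics $e^{u_t}\G_0$ have systole at least
$\sys(\G)$, and their areas tend to $\area(\G)$. We may thus assume that
$\G$ is smooth.

Now consider $\G'=\frac12(\G+J^*\G)$, which has the same area as $\G$.
With $w=u\circ J$ and $\lambda=e^u/(e^u+e^w)$, we have
\[
\Delta\log(e^u+e^w)=\lambda\Delta u+(1-\lambda)\Delta w
+\lambda(1-\lambda)|\nabla(u-w)|^2\ge-2,
\]
so $\G'$ is nonpositively curved. By concavity of the square root, the
$\G'$-length of a loop $c$ is at least the mean of the $\G$-lengths of
$c$ and $J(c)$. Hence $\sys(\G')\ge\sys(\G)$.
\end{proof}

From now on $\G$ is smooth, $J$-invariant, and scaled so that
$\sys(\G)=4$. Let $X$ be the universal cover of $\Sigma$, with deck
group $\Gamma$. The lifts to $X$ of the Weierstrass points will be
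called \emph{sites}. Distinct sites $p,q$ satisfy
\begin{equation}
\label{sep}
\dist(p,q)\ge2.
\end{equation}
Indeed, the lift $j$ of $J$ fixing $q$ is an isometry with differential
$-\mathrm{id}$ at $q$, so $q$ is the midpoint of $[p,j(p)]$. Both ends
of this segment lie over the same Weierstrass point. It therefore
projects to a noncontractible loop, and $2\dist(p,q)\ge4$.

\begin{lemma}
\label{neighbors}
One can declare certain pairs of distinct sites to be \emph{neighbors},
and choose a countable set $Z\subset X$ containing no site, so that:
\begin{enumerate}
\item if $p_1,\dots,p_6$ are lifts of the six Weierstrass points, and
$p_i$ has $k_i$ neighbors, then $k_1+\dots+k_6\le48$;
\item if a point $x\notin Z$ has two distinct nearest sites $p$ and $q$,
then $p$ and $q$ are neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever a point $x$ has two distinct nearest sites $p,q$, call the path
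$[p,x]\cup[x,q]$ a \emph{bridge} with midpoint $x$.

A point $y\in[p,x)$ has $p$ as its only nearest site. Indeed, if $p'$ is
a site nearest to $y$, then the path $[x,y]\cup[y,p']$ is no longer than
$[x,p]$. It is therefore minimizing, of the same length as $[x,p]$, and
since the two geodesics share $[x,y]$ we get $p'=p$. In particular, a
bridge is a simple arc, its interior contains no site, and it contains
no midpoint but its own. Two bridges with different midpoints thus have
disjoint interiors: a common interior point would put two of their
halves on one ray from one site, and the longer half would contain both
midpoints.

Call a $\Gamma$-invariant family of bridges \emph{admissible} if no two
of its members have the same midpoint or the same pair of ends. An
admissible family with $e$ orbits projects to a graph embedded in
$\Sigma$, with $6$ vertices and $e$ edges. A face which is a disk lifts
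to $X$, where the graph has no loops or double edges, so it has at least
three sides. (Its boundary cannot be a single vertex or a single edge
traced back and forth, as $\Sigma$ is not a sphere.) There are thus at
most $2e/3$ such faces, and the others have nonpositive Euler
characteristic. Hence
\[
-2=\chi(\Sigma)\le6-e+\tfrac23e,\qquad\text{that is,}\qquad e\le24.
\]

Choose an admissible family with as many orbits as possible. Let $Z$ be
the set of its midpoints, and call two sites neighbors if a bridge of
the family joins them. Then $k_1+\dots+k_6=2e\le48$, which is (1).

If (2) failed, we could add the orbit of the bridge $[p,x]\cup[x,q]$.
The family would remain admissible, since $\Gamma$ acts freely and has
no torsion, so that no nontrivial element preserves $x$ or $\{p,q\}$.
This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=1/\cos\frac\pi8$ be the circumradius of the regular octagon of
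inradius $1$. A line at distance $1$ from the center cuts off the disk
of radius $R$ a \emph{cap}, whose area we denote by $\kappa$. The disk
is the union of the octagon and eight caps, so
\begin{equation}
\label{cap}
\pi R^2-8\kappa=8\tau.
\end{equation}

Fix $p=p_i$. For each neighbor $q$ of $p$, let $e_q\in T_pX$ be the unit
vector pointing to $q$, and remove the corresponding cap from the disk
of radius $R$. There remains the convex set
\[
P_i=\bigl\{v\in T_pX:\ |v|<R,\ \langle v,e_q\rangle<1
\text{ for every neighbor $q$ of $p$}\bigr\},
\]
which contains $0$ and has area at least $\pi R^2-k_i\kappa$. Let
$v\in P_i$, and let $q$ be a neighbor at distance $\ell$ from $p$. Since
$\ell\ge2$ by \eqref{sep},
\begin{equation}
\label{closer}
\dist(\exp_pv,q)^2\ge|v-\ell e_q|^2
=|v|^2+\ell\bigl(\ell-2\langle v,e_q\rangle\bigr)>|v|^2.
\end{equation}
Thus every point of $\exp_p(P_i)$ is strictly closer to $p$ than to any
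neighbor of $p$.

Delete from $P_i$ the countably many rays from $0$ whose exponential
images meet $Z$. This does not change the area. Let $U_i\subset X$ be
the exponential image of what is left. We claim that every $y\in U_i$
has $p$ as its only nearest site. If not, let $x$ be the first point of
$[p,y]$ without this property. By continuity, the nearest sites of $x$
include $p$ and some $q\ne p$. As $x\notin Z$, Lemma~\ref{neighbors}
shows that $q$ is a neighbor of $p$. But $x\in\exp_p(P_i)$, which
contradicts \eqref{closer}.

By the claim, if $\gamma\in\Gamma$ takes a point of $U_i$ into $U_j$,
then $\gamma p_i=p_j$, so $i=j$ and $\gamma=1$. Hence $U_1,\dots,U_6$
project injectively onto disjoint subsets of $\Sigma$. Using
Lemma~\ref{neighbors} and \eqref{cap}, we obtain
\[
\area(\G)\ge\sum_{i=1}^6\area(P_i)\ge6\pi R^2-48\kappa=48\tau.
\]
Therefore $\SR(\G)\le16/(48\tau)=\frac13\cot\frac\pi8$, which proves
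\eqref{ineq}. By Proposition~\ref{example}, equality holds for $\GO$.
This metric is piecewise flat with $16$ conical points, and is conformal
to the Bolza surface by Lemma~\ref{bolza}.
\end{proof}

\begin{thebibliography}{Bav92}

\bibitem[Bav86]{Bav1} Bavard, C.: In\'egalit\'e isosystolique pour la
bouteille de Klein. {\em Math. Ann.} \textbf{274} (1986), 439--441.

\bibitem[Bav92]{Bav2} Bavard, C.: La systole des surfaces
hyperelliptiques. {\em Pr\'epubl. \'Ec. Norm. Sup. Lyon} \textbf{71}
(1992).

\bibitem[CK03]{CK} Croke, C.; Katz, M.: Universal volume bounds in
Riemannian manifolds. {\em Surveys in Differential Geometry} \textbf{8}
(2003), 109--137.

\bibitem[dC92]{dC} do Carmo, M.: {\em Riemannian Geometry}.
Birkh\"auser, Boston, 1992.

\bibitem[FK92]{FK} Farkas, H.; Kra, I.: {\em Riemann Surfaces}. Second
edition. Springer, New York, 1992.

\bibitem[FT53]{FT} Fejes T\'oth, L.: {\em Lagerungen in der Ebene, auf
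der Kugel und im Raum}. Springer, Berlin, 1953.

\bibitem[Ha00]{Ha} Hales, T.: Cannonballs and honeycombs. {\em Notices
Amer. Math. Soc.} \textbf{47} (2000), 440--449.

\bibitem[Je84]{Je} Jenni, F.: \"Uber den ersten Eigenwert des
Laplace-Operators auf ausgew\"ahlten Beispielen kompakter Riemannscher
Fl\"achen. {\em Comment. Math. Helv.} \textbf{59} (1984), 193--203.

\bibitem[KS06]{KS06} Katz, M.; Sabourau, S.: An optimal systolic
inequality for CAT(0) metrics in genus two. {\em Pacific J. Math.}
\textbf{227} (2006), 95--107. \texttt{arXiv:math/0501017}

\bibitem[KS15]{KS15} Katz, M.; Sabourau, S.: Dyck's surfaces, systoles,
and capacities. {\em Trans. Amer. Math. Soc.} \textbf{367} (2015),
4483--4504.

\bibitem[KS21]{KS21} Katz, M.; Sabourau, S.: Systolically extremal
nonpositively curved surfaces are flat with finitely many singularities.
{\em J. Topol. Anal.} \textbf{13} (2021). \texttt{arXiv:1904.00730}

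\bibitem[KS24]{KS24} Katz, M.; Sabourau, S.: Nonpositively curved
surfaces are Loewner (2024). \texttt{arXiv:2404.00757}

\bibitem[KS26]{KS26} Katz, M.; Sabourau, S.: Klein bottle and optimal
systolic inequality for nonpositively curved surfaces (2026).
\texttt{arXiv:2609.06705}

\bibitem[Pu52]{Pu} Pu, P.M.: Some inequalities in certain nonorientable
Riemannian manifolds. {\em Pacific J. Math.} \textbf{2} (1952), 55--71.

\bibitem[Ra95]{Ra} Ransford, T.: {\em Potential Theory in the Complex
Plane}. Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
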